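\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\S{\mathfrak{S}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\LL{\mathcal{L}}
\def\HH{\mathbb{H}}
\def\AR{\mathsf{AR}}
\def\DR{\mathsf{DR}}
\def\LC{\mathsf{LC}}
\def\RC{\mathsf{RC}}
\def\odr{\mathsf{odr}}
\def\oar{\mathsf{oar}}
\def\olc{\mathsf{olc}}
\def\orc{\mathsf{orc}}
\def\ec{\mathsf{ec}}
\def\mnd{\mathsf{mnd}}
\def\mna{\mathsf{mna}}
\def\mns{\mathsf{mns}}
\def\mk{\mathsf{mark}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\ty{\tilde{y}}
\def\tz{\tilde{z}}
\def\re{\operatorname{Re}}

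\begin{document}

\title[Runs of stack-sortable permutations]{Runs of stack-sortable permutations and the multiset Schett polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Liu and Yan matched the run lengths of a stack-sortable permutation and of its inverse with the chain orders of a binary tree. We show that the runs themselves are the chains of a tree, and so extend their theorem from the Catalan--Schett polynomials to the Schett polynomials of every multiset. For every multiset, the resulting enumerator of non-overlapping descents has only real zeros. We prove the real-rootedness conjecture of Lin and Ma whenever only the smallest and the largest letters are repeated. This covers the Catalan--Schett polynomials, but the general case remains open. We also solve the problem of Lin, Liu and Yan on plane trees, and count $321$-avoiding permutations by all their ascending run lengths, with a closed formula for non-overlapping ascents.
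\end{abstract}

\maketitle

\section{Introduction}

Write $\S_n$ for the permutations of $[n]=\{1,\dots,n\}$, viewed as words, and $\S_n(\sigma)$ for those with no subsequence in the same relative order as $\sigma$. Both $\S_n(231)$ and $\S_n(321)$ are counted by the Catalan number $C_n$, and the members of $\S_n(231)$ are Knuth's \emph{stack-sortable permutations}~\cite{Knu}. This paper is about the runs of these permutations.

A \emph{descending} (\emph{ascending}) \emph{run} of $\pi$ is a maximal decreasing (increasing) factor. Let $\DR(\pi)$ and $\AR(\pi)$ be the multisets of their lengths, and let $\odr(\pi)$ and $\oar(\pi)$ count the odd elements of these multisets. The maximum numbers of non-overlapping descents and ascents, studied by Kitaev and Zhang~\cite{KZ}, are
\[
\mnd(\pi)=\frac{n-\odr(\pi)}2\qquad\text{and}\qquad \mna(\pi)=\frac{n-\oar(\pi)}2.
\]
An \emph{inverse run} of $\pi$ is a maximal interval of letters $v,v+1,\dots,v+j$ that occur from left to right in $\pi$. The lengths of the inverse runs form $\AR(\pi^{-1})$. For example, $5214376$ has descending runs $521$, $43$, $76$ and inverse runs $1$, $23$, $4$, $56$, $7$.

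Let $\B_n$ be the set of binary trees with $n$ nodes. The left edges of $T\in\B_n$ partition its nodes into \emph{left chains}, and the right edges partition them into \emph{right chains}. The \emph{order} of a chain is its number of nodes, which may be $1$. Denote the two multisets of orders by $\LC(T)$ and $\RC(T)$. Our starting point is the first main result of~\cite{LLY}.

\begin{theorem}[Lin, Liu and Yan~\cite{LLY}]\label{thm:LLY}
Some bijection $\pi\mapsto T$ from $\S_n(231)$ to $\B_n$ satisfies $\DR(\pi)=\LC(T)$ and $\AR(\pi^{-1})=\RC(T)$.
\end{theorem}

Its interest comes from the Schett polynomials, which contain the Taylor coefficients of the Jacobi elliptic functions~\cite{Dum}. Let $M=\{1^{p_1},\dots,m^{p_m}\}$ be a multiset of size $n\ge1$. Let $\B_M$ be the set of binary trees labeled by $M$ so that the labels weakly increase away from the root. Let $\olc(T)$ and $\orc(T)$ count the left and the right chains of odd order, and let $\ec(T)=n+1-\olc(T)-\orc(T)$ count all chains of even order. The \emph{multiset Schett polynomial} of Lin and Ma~\cite{LM} is
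\[
S_M(x,y,z)=\sum_{T\in\B_M}x^{\ec(T)}y^{\olc(T)}z^{\orc(T)};
\]
see~\cite{LLWZ} and Remark~\ref{rem:LM} for this form of the definition. The case $M=[n]$ gives the classical Schett polynomials. The case $M=\{1^n\}$, $x=1$ gives the \emph{Catalan--Schett polynomials}, and this is the case that Theorem~\ref{thm:LLY} interprets.

Our first result treats all multisets. An \emph{$M$-labeling} of $\pi\in\S_n(231)$ distributes the elements of $M$ over the letters of $\pi$, one to each letter. We require that the labels satisfy $\omega(u)\le\omega(v)$ whenever $u<v$ lie in a common descending run or in a common inverse run. Let $\S_M(231)$ be the set of all such pairs $(\pi,\omega)$. For $M=\{1^n\}$ it is just $\S_n(231)$.

\begin{theorem}\label{thm:bij}
The letters of each $\pi\in\S_n(231)$ are the nodes of a binary tree $\tau(\pi)$ whose left chains are the descending runs of $\pi$ and whose right chains are the inverse runs of $\pi$. For every multiset $M$, replacing each node $v$ of $\tau(\pi)$ by $\omega(v)$ gives a bijection from $\S_M(231)$ to $\B_M$. Consequently,
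\[
S_M(1,y,z)=\sum_{(\pi,\omega)\in\S_M(231)}y^{\odr(\pi)}z^{\oar(\pi^{-1})}.
\]
\end{theorem}

We next turn to the zeros of these distributions.

\begin{theorem}\label{thm:marg}
For every multiset $M$, the three polynomials
\[
\sum t^{\mnd(\pi)},\qquad \sum t^{\mna(\pi^{-1})},\qquad \sum t^{\mnd(\pi)+\mna(\pi^{-1})},
\]
each summed over $(\pi,\omega)\in\S_M(231)$, have only real zeros.
\end{theorem}

Since $\olc\equiv\orc\equiv n\pmod 2$, we can write
\begin{equation}\label{eq:hat}
S_M(x,y,z)=x^{\delta}(yz)^{1-\delta}\,\hat S_M(x^2,y^2,z^2),
\end{equation}
where $\delta=1$ for even $n$ and $\delta=0$ for odd $n$. The polynomial $\hat S_M(X,Y,Z)$ is homogeneous of degree $\lfloor n/2\rfloor$.

\begin{conjecture}[{Lin and Ma~\cite[Conjecture~5.1]{LM}}]\label{conj}
For all $M$ and $i$, the coefficient of $X^i$ in $\hat S_M(X,t,1)$ has only real zeros (or vanishes).
\end{conjecture}

By Theorem~\ref{thm:bij}, the conjecture says that the enumerator of $\mnd$ has only real zeros when $\mnd(\pi)+\mna(\pi^{-1})$ is held fixed. Lin and Ma proved that these polynomials are $\gamma$-positive, and they checked the conjecture for $M=\{1^n\}$ and $M=[n]$ on trees with fewer than eleven nodes. Call a polynomial \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane.

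\begin{theorem}\label{thm:conj}
Let $M$ be a multiset.
\begin{itemize}
\item[(i)] If no letter of $M$ except the smallest is repeated, then $\hat S_M$ is stable.
\item[(ii)] If $\hat S_M$ is stable, then Conjecture~\ref{conj} holds for $M$, and for every multiset obtained from $M$ by adjoining any number of copies of a new largest letter.
\end{itemize}
Hence Conjecture~\ref{conj} holds for $\{1^p,2,3,\dots,m-1,m^q\}$ for all $p,q\ge1$ and $m\ge2$, and for the Catalan--Schett polynomials.
\end{theorem}

We have not been able to prove the conjecture for arbitrary $M$. The closest earlier work on zeros is by Zhang and Zhao~\cite{ZZ}, who showed that the leaf enumerator of weakly increasing trees is real-rooted. Like them, we delete the largest label and apply Lagrange inversion. For $M=[n]$, part~(i) is a routine use of stability and we claim no priority for it; see Deb~\cite{Deb} for real zeros of related polynomials.

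A non-root node of a plane tree is \emph{marked} if one of its children is a leaf~\cite{Cal}. Let $\mk(T)$ be the number of marked nodes. Lin, Liu and Yan~\cite{LLY} asked for a natural statistic on plane trees which, paired with $\mk$, is distributed like $(\mnd(\pi),\mna(\pi^{-1}))$ on $\S_n(231)$. We answer with an analogue of runs. Define the \emph{successor} of a non-root node $u$ by the first rule that applies:
\begin{itemize}
\item if $u$ is the leftmost leaf among the children of a marked node, it has none;
\item if $u$ has a sibling to its right, the successor is the nearest one;
\item if the parent of $u$ is neither marked nor the root, the successor is the leftmost child of $u$;
\item otherwise $u$ has none.
\end{itemize}
The successor relation partitions the non-root nodes into paths, which we call \emph{strands}. Let $\mns(T)=\sum\lfloor |\Sigma|/2\rfloor$, summed over the strands $\Sigma$. This is the maximum number of non-overlapping pairs formed by a node and its successor.

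\begin{theorem}\label{thm:plane}
Let $n\ge1$ and $0\le j,k\le n/2$. The number of plane trees with $n$ edges and $(\mk,\mns)=(j,k)$ equals the number of $\pi\in\S_n(231)$ with $(\mnd(\pi),\mna(\pi^{-1}))=(j,k)$. This number is
\begin{equation}\label{eq:closed}
\frac{n}{(n-j)(n-k)}\binom{n-j}{j}\binom{n-k}{k}\binom{j+k}{n-1-j-k}.
\end{equation}
\end{theorem}

Finally, Kitaev and Zhang~\cite{KZ} asked for the distribution of $\mna$ on $\S_n(321)$. The answer in~\cite{LLY} is an algebraic equation, found by Gr\"obner bases, for the generating function by odd and even ascending runs. Gessel's run theorem~\cite{Ges,Zhu} lets us give every run length its own weight. Define $h_j$ by $\sum_{j\ge0}h_ju^j=(1-t\zeta u+t^2\zeta u^2)^{-1}$. Let $\LL$ be the linear map $\zeta^j\mapsto C_j$, applied to each coefficient of a series in $t$.

\begin{theorem}\label{thm:321}
Let $W(u)=1+\sum_{j\ge1}c_ju^j$ and $1/W(u)=\sum_{j\ge0}b_ju^j$, over a field of characteristic $0$. Then
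\begin{equation}\label{eq:321}
\sum_{n\ge0}t^n\sum_{\pi\in\S_n(321)}\prod_{j\in\AR(\pi)}c_j=\LL\bigg(\frac1{\sum_{j\ge0}b_jh_j}\bigg),
\end{equation}
and this series is algebraic whenever $W$ is rational. In particular, the number of $\pi\in\S_n(321)$ with $\mna(\pi)=k$ is
\begin{equation}\label{eq:mna}
\sum_{j=0}^k(-1)^{k-j}\binom kj\left[\binom{j}{n-2k}C_{k+j}+\binom{j+1}{n-2k-1}C_{k+j+1}\right].
\end{equation}
\end{theorem}

Section~\ref{sec:bij} proves Theorem~\ref{thm:bij} and the equidistribution in Theorem~\ref{thm:plane}. Section~\ref{sec:gf} proves~\eqref{eq:closed} and Theorem~\ref{thm:321}. Theorems~\ref{thm:marg} and~\ref{thm:conj} are proved in Section~\ref{sec:zeros}.

\section{Bijections}\label{sec:bij}

\subsection{The bijection $\tau$ from stack-sortable permutations to binary trees}

The following observation also appears in~\cite{LLY}.

\begin{lemma}\label{lem:parent}
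Let $\pi\in\S_n(231)$ and $2\le u\le n$. Then $u$ is immediately followed by a smaller letter if and only if $u-1$ lies to the right of $u$.
\end{lemma}

\begin{proof}
If $u$ is followed by $v<u$ and $u-1$ lies to the left of $u$, then $u-1,u,v$ is an occurrence of $231$. If $u-1$ lies to the right of $u$ and $u$ is followed by $v>u$, then $u,v,u-1$ is one.
\end{proof}

{\bf The construction of $\tau$.} The left child of a letter $v$ is the letter immediately before $v$, provided that letter is larger than $v$. The right child of $v$ is $v+1$, provided $v+1$ lies to the right of $v$. By Lemma~\ref{lem:parent}, each letter $u\ge2$ has exactly one parent, and this parent is smaller than $u$. So we obtain an increasing binary tree $\tau(\pi)$ with root $1$. Its left chains are the descending runs and its right chains are the inverse runs. For $\pi=5214376$, the left edges are $12$, $25$, $34$, $67$ and the right edges are $23$, $56$.

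\begin{proof}[{\bf Proof of Theorem~\ref{thm:bij}}]
We first show that every $T\in\B_n$ is the shape of some $\tau(\pi)$. Number the nodes of $T$ by visiting the root, then the right subtree, then the left subtree. Let $v_1,\dots,v_k$ be the left chain of the root, from top to bottom, and let $T_j$ be the right subtree of $v_j$. Each $T_j$ occupies an interval of numbers, and $v_1<T_1<v_2<\dots<v_k<T_k$. Define recursively the word
\[
\pi(T)=v_k\cdots v_1\,\pi(T_1)\cdots\pi(T_k).
\]
Suppose that it has a subsequence $bca$ with $a<b<c$. Then $c$ is not one of the $v_j$, so $c$ lies in some $T_j$. Hence so does $a$, and therefore so does $b$. By induction, $\pi(T)$ avoids $231$.

The word $\pi(T)$ lists the left chains of $T$, each in decreasing order, by increasing least elements. Its descending runs are therefore the left chains, so $\tau(\pi(T))$ and $T$ have the same left edges. In both trees, a node $u\ge2$ that is not a left child is the right child of $u-1$. Thus $\tau(\pi(T))=T$. Since $|\S_n(231)|=|\B_n|$, taking the shape of $\tau(\pi)$ is a bijection onto $\B_n$.

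The edges of $\tau(\pi)$ join neighboring letters of a descending run or of an inverse run, and the smaller letter is the parent. So the $M$-labelings of $\pi$ are exactly the weakly increasing labelings of $\tau(\pi)$ by $M$.
\end{proof}

\begin{remark}
For $M=[n]$ the set $\S_M(231)$ has $n!$ elements, but it cannot be replaced by $\S_n$ in Theorem~\ref{thm:bij}. Six permutations in $\S_4$ have $\odr=0$, whereas five trees in $\B_{[4]}$ have $\olc=0$.
\end{remark}

\subsection{A coloring of binary trees}

Each node of a binary tree has a left and a right \emph{slot}, which is empty or holds a child. The root sits in one further slot, which we color $x$. Color the left slot of the $i$-th node of a left chain $y$ if $i$ is odd, and $x$ if $i$ is even. Color the right slot of the $i$-th node of a right chain $z$ if $i$ is odd, and $x$ if $i$ is even.

\begin{lemma}\label{lem:color}
The two slots of a node carry the two colors that differ from the color of the slot it occupies. The numbers of empty slots of colors $x,y,z$ are $\ec,\olc,\orc$. In $\tau(\pi)$, the numbers of occupied slots of colors $y$ and $z$ are $\mnd(\pi)$ and $\mna(\pi^{-1})$.
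\end{lemma}

\begin{proof}
A left child is the first node of its right chain, and a right child is the first node of its left chain. So a node in a slot of color $x$, $y$ or $z$ has its left and right slots colored $(y,z)$, $(x,z)$ or $(y,x)$, respectively. The empty slots are the lower ends of the chains. A left chain of order $i$ has $\lfloor i/2\rfloor$ occupied slots of color $y$, and likewise for right chains and $z$.
\end{proof}

Let $U_x,U_y,U_z$ count the possibly empty trees that can be grown in a slot of color $x,y,z$. Here $t$ marks nodes, and $q$ and $r$ mark occupied slots of colors $y$ and $z$. By Lemma~\ref{lem:color},
\begin{equation}\label{eq:U}
U_x=1+tU_yU_z,\qquad U_y=1+qtU_xU_z,\qquad U_z=1+rtU_xU_y.
\end{equation}
This system has a unique solution in power series in $t$. By Theorem~\ref{thm:bij}, $U_x$ is the generating function of stack-sortable permutations by length, $\mnd(\pi)$ and $\mna(\pi^{-1})$.

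\subsection{The statistic $\mns$ on plane trees}

\begin{proof}[{\bf Proof of the equidistribution in Theorem~\ref{thm:plane}}]
Call a non-root node \emph{closed} if its successor, if any, is not its child. No strand enters or leaves the set of proper descendants of a closed node $v$, and the strands inside this set depend only on the subtree at $v$. Let $V_y$ count the possible subtrees at a closed node $v$. Here $t$ marks edges, $q$ marks the marked nodes including $v$, and each strand $\Sigma$ below $v$ has weight $r^{\lfloor|\Sigma|/2\rfloor}$. Put
\[
V_x=\sum_{l\ge0}(tV_y)^lr^{\lfloor l/2\rfloor},\qquad V_z=\sum_{l\ge0}(tV_y)^lr^{\lceil l/2\rceil}.
\]
Then $V_x=1+tV_yV_z$ and $V_z=1+rtV_xV_y$. The children of the root are closed and form one strand, so $V_x$ counts plane trees by edges, $\mk$ and $\mns$.

Now let $v$ be closed and not a leaf. Let $u_1,\dots,u_{l+1}$ be the strand that starts at its leftmost child. This strand passes through non-leaves and stops at the first leaf it meets, which is $u_{l+1}$. For each $i\le l$ there are two possibilities.
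\begin{itemize}
\item $u_{i+1}$ is the next sibling of $u_i$. Then $u_i$ is closed and carries an arbitrary subtree with at least one edge. The weight is $t(V_y-1)$.
\item $u_{i+1}$ is the leftmost child of $u_i$. Then $u_i$ is the last child of an unmarked node. The weight is $t$.
\end{itemize}
These choices are independent, so with its leaf the strand contributes $tV_z$. The parent of $u_{l+1}$ is marked and contributes $q$. The siblings to the right of $u_{l+1}$, if any, are closed and form one strand, so they contribute $V_x$. These data determine the subtree at $v$, whence $V_y=1+qtV_xV_z$. Thus $(V_x,V_y,V_z)$ solves~\eqref{eq:U}, and $V_x=U_x$.
\end{proof}

\section{Generating functions}\label{sec:gf}

We use Lagrange inversion~\cite[Section~5.4]{EC2} in the following form. If $w=t\varphi(w)$ and $p\ge1$, then $[t^p]h(w)=\frac1p[w^{p-1}]\varphi(w)^ph'(w)$.

\subsection{Generating function for the chains of trees in $\B_M$}

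Let $\bx,\by,\bz$ be the power series in $t$ determined by
\begin{equation}\label{eq:sys}
\bx=x+t\by\bz,\qquad \by=y+t\bx\bz,\qquad \bz=z+t\bx\by.
\end{equation}
For a polynomial $f$, put $\E_pf=[t^p]f(\bx,\by,\bz)$.

\begin{lemma}\label{lem:op}
For $M=\{1^{p_1},\dots,m^{p_m}\}$ we have $S_M=\E_{p_m}\cdots\E_{p_1}x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:color}, the series $\bx,\by,\bz$ count the trees grown in a slot of color $x,y,z$ by nodes and by the colors of their empty slots. The nodes labeled $m$ form arbitrary trees grown in the empty slots of the tree on the smaller labels. The empty tree has one slot, of color $x$.
\end{proof}

\begin{remark}\label{rem:LM}
Lin and Ma~\cite{LM} define $S_M$ on weakly increasing plane trees. There $z$ marks nodes of odd degree, while $x$ and $y$ mark nodes of even degree on even and on odd levels. If a new last child is appended to a node, then the node and the child receive the two colors that the node did not have. So their polynomials also satisfy Lemma~\ref{lem:op}, and the two definitions agree.
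\end{remark}

We need the Fibonacci and Lucas polynomials, which are rescaled Chebyshev polynomials. With $\delta$ as in~\eqref{eq:hat}, they are
\begin{align*}
F_n(x,s)&=\sum_{0\le i\le (n-1)/2}\binom{n-1-i}{i}x^{n-1-2i}s^i=x^{\delta}\prod_{1\le j<n/2}\Big(x^2+4s\cos^2\frac{j\pi}n\Big),\\
L_n(x,s)&=\sum_{0\le i\le n/2}\frac n{n-i}\binom{n-i}{i}x^{n-2i}s^i=x^{1-\delta}\prod_{1\le j\le n/2}\Big(x^2+4s\cos^2\frac{(2j-1)\pi}{2n}\Big).
\end{align*}

\begin{lemma}\label{lem:cheb}
For $n\ge1$, we have $S_{\{1^n\}}=\frac1n[s^{n-1}]\,F_n(x,s)L_n(y,s)L_n(z,s)$.
\end{lemma}

\begin{proof}
Let $\lambda_x$ be the power series in $s$ with $\lambda_x^2=x\lambda_x+s$ and constant term $x$. The other root is $\mu_x=-s/\lambda_x$. We have
\[
L_n(x,s)=\lambda_x^n+\mu_x^n,\qquad F_n(x,s)=\frac{\lambda_x^n-\mu_x^n}{\lambda_x-\mu_x},\qquad \partial_s\lambda_x=\frac1{\lambda_x-\mu_x}.
\]
Hence $\lambda_x^n\equiv L_n(x,s)$ and $\lambda_x^n\partial_s\lambda_x\equiv F_n(x,s)$ modulo $s^n$.

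Now put $s=t\bx\by\bz$. Then~\eqref{eq:sys} gives $(\bx,\by,\bz)=(\lambda_x,\lambda_y,\lambda_z)$, so $s=t\lambda_x\lambda_y\lambda_z$. Lagrange inversion yields $[t^n]\bx=\frac1n[s^{n-1}](\lambda_x\lambda_y\lambda_z)^n\partial_s\lambda_x$.
\end{proof}

Taking the coefficient of $y^{n-2j}z^{n-2k}$ in Lemma~\ref{lem:cheb} gives~\eqref{eq:closed}, which completes the proof of Theorem~\ref{thm:plane}. The plane tree case was already studied by generating functions in~\cite{LM}. What we shall need is the product form in Lemma~\ref{lem:cheb}.

\subsection{Generating function for the ascending runs over $\S_n(321)$}

We use the notation of~\cite[Chapter~7]{EC2} for symmetric functions.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:321}}]
For a composition $\alpha=(\alpha_1,\dots,\alpha_l)$, let $r_\alpha$ be the ribbon Schur function. Let $\mathbf h_j$ be the complete symmetric function. Gessel's run theorem~\cite[Theorem~5.2]{Ges} (see also~\cite{Zhu}) states that
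\begin{equation}\label{eq:run}
\sum_\alpha c_{\alpha_1}\cdots c_{\alpha_l}\,r_\alpha=\Big(\sum_{j\ge0}b_j\mathbf h_j\Big)^{-1}.
\end{equation}
Define a linear map $\chi$ by $\chi(s_\lambda)=f^\lambda t^{|\lambda|}$ if $\lambda$ has at most two rows, and $\chi(s_\lambda)=0$ otherwise. The coefficient of $s_\lambda$ in $r_\alpha$ counts standard tableaux of shape $\lambda$ with descent composition $\alpha$. By the Robinson--Schensted correspondence, $\chi(r_\alpha)$ is therefore $t^{|\alpha|}$ times the number of $321$-avoiding permutations whose ascending runs have successive lengths $\alpha_1,\dots,\alpha_l$.

The map $\chi$ depends only on the restriction to two variables $x_1,x_2$. There $e_1^ae_2^b=\sum_\mu f^\mu s_{\mu+(b,b)}$, summed over the partitions $\mu$ of $a$ with at most two rows. The sum $\sum_\mu f^\mu f^{\mu+(b,b)}$ counts Dyck paths with $2a+2b$ steps by their height after $a$ steps. Hence $\chi(e_1^ae_2^b)=C_{a+b}t^{a+2b}$. So $\chi$ is the substitution $e_1=t\zeta$, $e_2=t^2\zeta$ followed by $\LL$. This substitution sends $\mathbf h_j$ to $h_j$, and~\eqref{eq:321} follows from~\eqref{eq:run}.

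In two variables, $\sum_j b_j\mathbf h_j=\big(x_1/W(x_1)-x_2/W(x_2)\big)/(x_1-x_2)$. If $W$ is rational, then~\eqref{eq:run} is thus a rational power series $\rho(e_1,e_2)$. Since $C_j=[v^j](1-v)(1+v)^{2j}$, the series~\eqref{eq:321} is the diagonal of
\[
(1-v)\,\rho\big(u(1+v)^2,\ u^2v(1+v)^2\big).
\]
The diagonal of a rational series in two variables is algebraic~\cite[Theorem~6.3.3]{EC2}.

For $\mna$, take $c_j=q^{\lfloor j/2\rfloor}$. Then $1/W(u)=q(1-u)+(1-q)/(1+u)$, so $\sum_jb_j\mathbf h_j=q(1-e_1)+(1-q)/(1+e_1+e_2)$. The right side of~\eqref{eq:321} becomes
\[
\LL\bigg(\frac{1+t(1+t)\zeta}{1-qt^2\zeta\big((1+t)\zeta-1\big)}\bigg).
\]
Its coefficient of $q^kt^n$ is~\eqref{eq:mna}.
\end{proof}

\section{Real zeros}\label{sec:zeros}

Let $\HH=\{w:\re w>0\}$. A polynomial is \emph{Hurwitz stable} if it does not vanish when all its variables lie in $\HH$. We use the following standard facts; see~\cite{Wag}.
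\begin{itemize}
\item[(S1)] Partial derivatives, the coefficient of a power of one variable, and limits of bounded degree preserve stability, unless the result is zero. The same holds for Hurwitz stability.
\item[(S2)] A homogeneous stable polynomial does not vanish when all its variables lie in one open half-plane bounded by a line through $0$.
\item[(S3)] If $P$ is stable, then $\operatorname{Im}(\partial_jP/P)\le0$ when all variables lie in the upper half-plane. If $P$ is Hurwitz stable, then $\re(\partial_jP/P)\ge0$ when all variables lie in $\HH$.
\item[(S4)] (Grace--Walsh--Szeg\H{o}.) If $K$ is symmetric and of degree at most one in each variable, and $u_1,\dots,u_d\in\HH$, then $K(u_1,\dots,u_d)=K(u,\dots,u)$ for some $u\in\HH$.
\end{itemize}
Also, $(y+w)\overline{(1+yw)}$ has real part $(1+|w|^2)\re y+(1+|y|^2)\re w$. Therefore
\begin{equation}\label{eq:mob}
1+yw\ne0\quad\text{and}\quad\frac{y+w}{1+yw}\in\HH\qquad\text{if }y\in\HH\text{ and }\re w\ge0.
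\end{equation}

\subsection{A coefficient extraction that preserves Hurwitz stability}

\begin{lemma}\label{lem:key}
Let $B\ge1$ and $q\ge0$ be integers. Let $G(w,y)$ be Hurwitz stable, of degree at most $d=2B+q-1$ in $w$. Then $[w^q]\,G(w,y)/(1-w^2)^B$ is Hurwitz stable or zero.
\end{lemma}

\begin{proof}
For $\eta>0$, let $G_\eta=(1+\eta w)^d\,G\big(\frac{w+\eta}{1+\eta w},y\big)$, and fix $y\in\HH$. By~\eqref{eq:mob}, $G_\eta\ne0$ for $\re w\ge0$. Its coefficient of $w^d$ is $\eta^dG(1/\eta,y)\ne0$. Hence $G_\eta=c\prod_{j=1}^d(1+u_jw)$ with $c\ne0$ and $u_j\in\HH$. By (S4), there is $u\in\HH$ such that
\[
[w^q]\frac{G_\eta}{(1-w^2)^B}=c\sum_{l\ge0}\binom{B+l-1}{B-1}\binom d{q-2l}u^{q-2l}=\frac{c\,u^q}{(B-1)!}\,E^{(B-1)}(u^{-2}),
\]
where $E(\xi)=\sum_{j\ge0}\binom d{2j+1}\xi^j$. The last equality uses $d-(q-2l)=2(l+B-1)+1$.

We have $2\zeta E(\zeta^2)=(1+\zeta)^d-(1-\zeta)^d$, which vanishes only if $\re\zeta=0$. So all zeros of $E$ are negative reals. Since $\deg E\ge B-1$, Rolle's theorem shows that $E^{(B-1)}$ has no zeros off the negative real axis. Thus the displayed coefficient is nonzero for every $y\in\HH$. Now let $\eta\to0$ and use (S1).
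\end{proof}

\subsection{The statistic $\mnd$ over $\S_M(231)$}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:marg}}]
If $z=x$ in~\eqref{eq:sys}, then $\bz=\bx$, and the system becomes
\[
\bx=x+t\bx\by,\qquad \by=y+t\bx^2.
\]
For these series put $\R_pf=[t^p]f(\bx,\by)$. Since~\eqref{eq:sys} is symmetric in the three variables, Lemma~\ref{lem:op} gives
\[
S_M(x,y,x)=S_M(x,x,y)=\R_{p_m}\cdots\R_{p_1}x,\qquad S_M(y,x,x)=\R_{p_m}\cdots\R_{p_1}y.
\]

Let $f(x,y)$ be homogeneous of degree $A\ge1$, with $f(1,y)$ Hurwitz stable. We claim that $(\R_pf)(1,y)$ is Hurwitz stable or zero. Set $x=1$ and $w=t\bx$. Then $\bx=(1+yw)/(1-w^2)$ and $\by=(y+w)/(1-w^2)$. Put $F(w)=f(1+yw,y+w)$. Lagrange inversion gives
\[
(\R_pf)(1,y)=\frac1p[w^{p-1}]\frac{G}{(1-w^2)^{p+A+1}},\qquad G=(1+yw)^p\big((1-w^2)F'+2AwF\big).
\]
Fix $y\in\HH$. By~\eqref{eq:mob}, $F$ has no zero with $\re w\ge0$, and its coefficient of $w^A$ is $y^Af(1,1/y)\ne0$. So $F=c\prod_{j=1}^A(w+\alpha_j)$ with $\alpha_j\in\HH$, and
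\[
G=(1+yw)^pF\cdot\Big(Aw+\sum_{j=1}^A\frac{1+\alpha_jw}{\alpha_j+w}\Big).
\]
For $w\in\HH$, the last factor lies in $\HH$ by~\eqref{eq:mob}. Thus $G$ is Hurwitz stable, of degree at most $p+A+1$ in $w$. The claim follows from Lemma~\ref{lem:key}.

By induction, $S_M(1,y,1)$, $S_M(1,1,y)$ and $S_M(y,1,1)$ have no zeros in $\HH$. Each of them is even or odd, so its zeros lie on the imaginary axis. Hence $\hat S_M(1,t,1)$, $\hat S_M(1,1,t)$ and $\hat S_M(t,1,1)$ have only real zeros. By Theorem~\ref{thm:bij}, the three polynomials in Theorem~\ref{thm:marg} are $t^{\lfloor n/2\rfloor}$ times $\hat S_M(1,1/t,1)$, $\hat S_M(1,1,1/t)$ and $\hat S_M(t,1,1)$.
\end{proof}

\subsection{The conjecture of Lin and Ma}

\begin{lemma}\label{lem:single}
If $\hat S_M$ is stable, and $M'$ is obtained from $M$ by adjoining one copy of a new largest letter, then $\hat S_{M'}$ is stable.
\end{lemma}

\begin{proof}
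We have $\E_1=yz\,\partial_x+xz\,\partial_y+xy\,\partial_z$. Put $P=\hat S_M$ and $\partial=\partial_X+\partial_Y+\partial_Z$. According as $|M|$ is even or odd, $\hat S_{M'}$ equals
\[
XP\Big(\frac1X+\frac{2\,\partial P}P\Big)\qquad\text{or}\qquad YZP\Big(\frac1Y+\frac1Z+\frac{2\,\partial P}P\Big).
\]
When $X,Y,Z$ lie in the upper half-plane, both brackets have negative imaginary part by (S3).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:conj}~(i)}]
By Lemma~\ref{lem:cheb}, $n\hat S_{\{1^n\}}$ is the coefficient of $s^{n-1}$ in a product of linear forms $X+cs$, $Y+cs$ and $Z+cs$, with various $c>0$. Such a product is stable, so $\hat S_{\{1^n\}}$ is stable by (S1). Now apply Lemma~\ref{lem:single} repeatedly.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:conj}~(ii)}]
Let $A=|M|+1$ and write $S_M=\sum_ax^af_a(y,z)$. The index $a$ ranges over the values with $f_a\neq0$, so $a\equiv\delta\pmod2$, and $f_a$ is homogeneous of degree $A-a$. By (S1), the coefficients of the powers of $X$ in $\hat S_M$ are homogeneous and stable, or zero. By (S2),
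\begin{equation}\label{eq:fa}
f_a(y,1)\ne0\quad\text{and}\quad f_a(1,y)\ne0\qquad\text{for }y\in\HH.
\end{equation}
As $f_a(y,1)$ is even or odd, its zeros lie on the imaginary axis. This proves the conjecture for $M$. With Lemma~\ref{lem:single}, it also settles the case of one new copy.

So let $p\ge2$ be the number of new copies. Fix $k\ge0$ with $k\equiv\delta+p\pmod2$, and put
\[
\Phi(y)=[x^k](\E_pS_M)(x,y,1),\qquad B=A+p-k.
\]
Since $\Phi$ is even or odd, it suffices to show that it is Hurwitz stable or zero. Its degree is at most $B$, so we may assume $B\ge1$.

\smallskip
\emph{Step 1: a formula for $\Phi$.} Set $z=1$ and $w=t\bx$, and write
\[
\ty=y+w,\qquad \tz=1+yw,\qquad \Pi=w\ty\tz.
\]
Then $\by=\ty/(1-w^2)$ and $\bz=\tz/(1-w^2)$. Regard $\psi=\by\bz$ and $g_a=f_a(\by,\bz)$ as series in $w$; primes denote $\partial_w$. We have $w=tx+t^2\psi(w)$ and $\bx^ag_a=t^{-a}w^ag_a$.

If $w=u+\epsilon\psi(w)$ and $k+i\ge1$, Lagrange inversion gives
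\[
[u^k\epsilon^i]\,h(w)=\ell_i\,[w^{k+i-1}]\,\psi^ih',\qquad\text{where }\ell_i=\frac{(k+i-1)!}{k!\,i!}.
\]
We apply this with $u=tx$, $\epsilon=t^2$ and $h=w^ag_a$. From now on $i=(a+p-k)/2$, and all sums run over the $a$ with $i\ge0$. We obtain
\begin{equation}\label{eq:Phi}
\Phi=\sum_a\ell_i\,[w^p]\,(w\psi)^i(ag_a+wg_a').
\end{equation}
We may assume that this sum is not empty. The useful point is that in
\[
(w\psi)^ig_a=\frac{\Pi^if_a(\ty,\tz)}{(1-w^2)^B}
\]
the denominator does not depend on $a$.

\smallskip
\emph{Step 2: a Hurwitz stable numerator.} Put $m_i=\ell_i$ if $k\ge1$, and $m_i=1$ if $k=0$. Define
\[
P=\sum_am_i\,\Pi^if_a(\ty,\tz).
\]
Let $H(X,Y,Z)$ arise from $\hat S_M$ by multiplying the coefficient of $X^{(a-\delta)/2}$ by $m_i$, and by $0$ when $i<0$. Put $i_0=(\delta+p-k)/2$. If $k=0$, then $H=\hat S_M$. If $k\ge1$, then $i_0+k-1\ge0$ and
\[
H=\frac1{k!}\,X^{-i_0}\,\partial_X^{\,k-1}\big(X^{i_0+k-1}\hat S_M\big).
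\]
In both cases $H$ is homogeneous and stable. With $v=\ty/\tz$, we have
\[
P=\Pi^{i_0}(\ty\tz)^{1-\delta+\deg H}\,H(w,v,1/v).
\]
Let $y\in\HH$, $\re w\ge0$ and $w\ne0$. Then $v,1/v\in\HH$ by~\eqref{eq:mob}, so $w,v,1/v$ lie in one open half-plane bounded by a line through $0$. By (S2), $P\ne0$ at all such points. In particular, $P$ is Hurwitz stable.

For $y\in\HH$, the term of $P$ indexed by $a$ has order exactly $i$ and degree exactly $B+i$ in $w$, by~\eqref{eq:fa}. Since $2i=B-(A-a)\le B$, the degree $e$ of $P$ in $w$ satisfies $e\le3B/2$.

\smallskip
\emph{Step 3: the remaining factor.} We claim that
\begin{equation}\label{eq:R}
\Phi=[w^p]\,\frac{wP}{(1-w^2)^B}\Big(R+\frac{\gamma w}{1-w^2}\Big),
\end{equation}
where $\gamma\ge0$ is a constant, $\re R\ge0$ on $\HH^2$, and $wRP$ is a polynomial in $w$ and $y$ of degree at most $e$ in $w$. We shall use the identity $[w^p]\,w\Psi'=p\,[w^p]\Psi$, valid for any series $\Psi$.

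Suppose first that $k=0$, so that $\ell_i=1/i$ and $a+p=2i$. Put $\kappa=w(w\psi)'/(w\psi)$ and $\Psi=P/(1-w^2)^B$. Applying the identity first to each $(w\psi)^ig_a$ in~\eqref{eq:Phi}, and then to $\Psi$, gives
\[
\Phi=[w^p](2-\kappa)\Psi=[w^p]\Big(\frac2p\,w\Psi'-\kappa\Psi\Big).
\]
This is~\eqref{eq:R} with $\gamma=4A/p$ and $R=\frac2pP'/P-\Pi'/\Pi$. Every $i$ is at least $p/2$, so $P=\Pi^{\lceil p/2\rceil}P_0$ for a Hurwitz stable polynomial $P_0$. Thus $R$ is a nonnegative combination of $P_0'/P_0$ and $\Pi'/\Pi$. The claim follows from (S3).

Now suppose that $k\ge1$. Let $\Delta=z\partial_y+y\partial_z$. Define $P_1$ and $P_2$ like $P$, but with $af_a$ and $\Delta f_a$ in place of $f_a$. Put $\alpha=P_1/(wP)$ and $\beta=P_2/P$. From $(1-w^2)\by'=\bz+w\by$ and $(1-w^2)\bz'=\by+w\bz$ we get
\[
(1-w^2)g_a'=\big(\Delta f_a+(A-a)wf_a\big)(\by,\bz).
\]
Hence~\eqref{eq:Phi} takes the form~\eqref{eq:R}, for any $\gamma$, with
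\[
R=\alpha+\frac{\beta+(A-\gamma)w-w^2\alpha}{1-w^2}.
\]
Equivalently, $wRP=P_1+wN/(1-w^2)$, where $N=P_2+(A-\gamma)wP-wP_1$. We choose
\[
\gamma=\frac{2\sum_am_i(A-a)f_a(1,1)}{\sum_am_if_a(1,1)}\ge0.
\]
At $w=\pm1$ we have $\tz=\pm\ty$ and $\Pi=\ty^2$. There $(\Delta f_a)(\ty,\tz)=\pm(A-a)f_a(\ty,\tz)$ by Euler's identity, and $f_a(\ty,\tz)=(\pm1)^{1-\delta}\ty^{A-a}f_a(1,1)$. So, up to sign, $N$ equals
\[
\ty^B\sum_am_i\big(2(A-a)-\gamma\big)f_a(1,1)=0.
\]
Thus $1-w^2$ divides $N$, and $wRP$ is a polynomial of degree at most $e$ in $w$.

It remains to show that $\re R\ge0$. Evaluating $H$ and its derivatives at $(w,v,1/v)$, we have
\[
\alpha=\frac\delta w+\frac{2H_X}H,\qquad \beta=(1-\delta)\Big(v+\frac1v\Big)+\frac{2(H_Y+H_Z)}H.
\]
Fix $y\in\HH$. By (S2), (S3) and continuity, $\re\alpha\ge0$ and $\re\beta\ge0$ whenever $\re w\ge0$ and $w\ne0$. So for nonzero $w$ on the imaginary axis,
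\[
\re R=\re\alpha+\frac{\re\beta+|w|^2\re\alpha}{1+|w|^2}\ge0.
\]
Let $a_0\ge0$ be the least $a$ in the sum. By Step~2, $R-a_0/w$ is holomorphic for $\re w\ge0$ and tends to $0$ at infinity. On the imaginary axis it has the same real part as $R$. By the minimum principle, its real part is nonnegative on $\HH$. The same is then true of $R$, and the claim is proved.

\smallskip
\emph{Step 4: conclusion.} Let $d=2B+p-2$. Applying the identity of Step~3 to $\Psi=w^2P/(1-w^2)^B$ gives
\[
2B\,[w^p]\frac{w^2P}{(1-w^2)^{B+1}}=[w^p]\frac{w^2(dP-wP')}{(1-w^2)^B}.
\]
So~\eqref{eq:R} becomes $\Phi=[w^p]\,G/(1-w^2)^B$, where
\[
G=wP\cdot\Omega,\qquad \Omega=R+\frac{\gamma}{2B}\,w\Big(d-\frac{wP'}P\Big).
\]
Since $p\ge2$, we have $e\le3B/2<d$. Hence $G$ is a polynomial of degree at most $e+2\le2B+p-1$ in $w$.

For $y\in\HH$, write $P=c\prod_{j=1}^e(w+\alpha_j)$ with $\re\alpha_j\ge0$. Then
\[
w\Big(d-\frac{wP'}P\Big)=(d-e)w+\sum_{j=1}^e\frac{w\alpha_j}{w+\alpha_j},
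\]
which has nonnegative real part for $w\in\HH$. Thus $\Omega$ is holomorphic on $\HH^2$ with $\re\Omega\ge0$. By the open mapping theorem, it is either identically zero or nowhere zero there. So $G$ is Hurwitz stable or zero. By Lemma~\ref{lem:key} with $q=p$, the same is true of $\Phi$.
\end{proof}

Theorem~\ref{thm:conj}~(ii) needs stability but returns only real-rootedness of the coefficients, so it cannot be iterated. A positive answer to the following question would prove Conjecture~\ref{conj} in full.

\begin{problem}
Is $\hat S_M(X,Y,Z)$ stable for every multiset $M$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Cal} D. Callan, Some bijections and identities for the Catalan and Fine numbers, S\'em. Lothar. Combin., {\bf53} (2006), Article B53e.

\bibitem{Deb} B. Deb, Generalised hyperbolic polynomials: combinatorial interpretation and real-rootedness, arXiv:2610.37931.

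\bibitem{Dum} D. Dumont, A combinatorial interpretation for the Schett recurrence on the Jacobian elliptic functions, Math. Comp., {\bf33} (1979), 1293--1297.

\bibitem{Ges} I.M. Gessel, Generating Functions and Enumeration of Sequences, Ph.D. thesis, MIT, 1977.

\bibitem{KZ} S. Kitaev and P.B. Zhang, Non-overlapping descents and ascents in stack-sortable permutations, Discrete Appl. Math., {\bf344} (2024), 112--119.

\bibitem{Knu} D.E. Knuth, The Art of Computer Programming, Vol.~1, Addison-Wesley, 1968.

\bibitem{LLWZ} Z. Lin, J. Liu, S. Wang and W.J.T. Zang, More bijective combinatorics of weakly increasing trees, Adv. in Appl. Math., {\bf160} (2024), Article 102755.

\bibitem{LLY} Z. Lin, J. Liu and S.H.F. Yan, Parity statistics on restricted permutations and the Catalan--Schett polynomials, arXiv:2409.01558.

\bibitem{LM} Z. Lin and J. Ma, A symmetry on weakly increasing trees and multiset Schett polynomials, arXiv:2104.10539.

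\bibitem{EC2} R.P. Stanley, Enumerative Combinatorics, Vol.~2, Cambridge University Press, 1999.

\bibitem{Wag} D.G. Wagner, Multivariate stable polynomials: theory and applications, Bull. Amer. Math. Soc., {\bf48} (2011), 53--84.

\bibitem{ZZ} P.B. Zhang and T. Zhao, Zeros and interlacing for multiset Eulerian--Narayana polynomials, arXiv:2610.00966.

\bibitem{Zhu} Y. Zhuang, Counting permutations by runs, J. Combin. Theory Ser. A, {\bf142} (2016), 147--176.

\end{thebibliography}
\end{document}
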